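\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title[A short proof of weighted estimates]{A short proof of weighted $L^{p}$ estimates for functions of selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted $L^p$ estimates of Cacciafesta and D'Ancona for bounded functions of a selfadjoint operator whose heat kernel has a gaussian upper bound. We obtain the full range of exponents and weights, the linear growth in the exponent, and a better dependence on the gaussian constant. The kernel estimates come from polynomial approximation, and the dyadic pieces of the operator are put together by a summation by parts.
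\end{abstract}

\maketitle

\section{Introduction}

A gaussian upper bound for the heat kernel of a selfadjoint operator $H$ controls the size of the kernel of $g(\sqrt H)$, but gives no regularity in the space variables. The classical theory of singular integrals is therefore unavailable. Hebisch \cite{Heb} showed that a multiplier theorem of H\"ormander type holds nonetheless, and Duong, Ouhabaz and Sikora \cite{DOS} proved sharp and general versions of it. Weighted estimates were obtained by Cacciafesta and D'Ancona \cite{CD} and by Duong, Sikora and Yan \cite{DSY}; see also Bui \cite{Bui}. We are concerned with the main theorem of \cite{CD}, whose hypothesis on the operator is the following.

\medskip
\textsc{Assumption (H)}. The operator $H$ is selfadjoint and nonnegative on $L^2(\R^n)$, and $e^{-tH}$ has a kernel $p_t(x,y)$ with
\[
|p_t(x,y)|\le K_0\,t^{-n/2}e^{-|x-y|^2/t},\qquad t>0 .
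\]
The exponent is normalized as in \cite{CD}. If the gaussian is $e^{-|x-y|^2/(dt)}$, one passes to $H/d$, which replaces $K_0$ by $d^{n/2}K_0$ and does not affect the dilation invariant conditions on $g$ below.

\medskip
Let $\psi\in C_c^\infty(\R)$ be real, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Set $\phi(s)=\psi(s)-\psi(2s)$ for $s>0$ and $\phi(s)=0$ for $s\le0$. With $S_\lambda g(s)=g(\lambda s)$ and $\bra\xi=(1+|\xi|^2)^{1/2}$, define
\[
\mu_\sigma(g)=\sup_{\lambda>0}\|\bra\xi^\sigma\mathcal F[\phi S_\lambda g]\|_{L^1},
\qquad
\nu_a(g)=\sup_{\lambda>0}\|\phi S_\lambda g\|_{C^a}.
\]
Here $C^a$ is the H\"older space of order $a>0$, and $a$ is never an integer. When $\mu_\sigma(g)<\infty$ we take the continuous representative of $g$ on $(0,\infty)$. Since $\phi(1)=1$ and $\|e^{i\xi\,\cdot}\|_{C^a}\le c(a)\bra\xi^a$, Fourier inversion gives
\begin{equation}\label{eq:norms}
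\sup_{s>0}|g(s)|\le\nu_a(g)\le c(a)\mu_\sigma(g),\qquad a\le\sigma .
\end{equation}
We write $\bra f_Q$ for the mean of $f$ over a cube $Q$. A weight $w>0$ is in $A_p$ if
$\|w\|_{A_p}=\sup_Q\bra w_Q\bra{w^{1-p'}}_Q^{p-1}$ is finite, and $L^q(w)=L^q(w\,dx)$.

\begin{theorem}[{\cite[Theorem 1.3]{CD}}]\label{the:CD}
Assume (H), and let $g$ be a bounded function on $\R^+$ with $\mu=\mu_\sigma(g)<\infty$ for some $\sigma>n/2$. If $1<p<\infty$, $w\in A_p$ and $p\max\{1,n/\sigma\}<q<\infty$, then
\[
\|g(\sqrt H)f\|_{L^q(w)}\le c(n,\sigma,p,\psi,w)\,K_0^{1+2p^2}(1+\mu+\|g\|_{L^\infty}^2)\,q\,\|f\|_{L^q(w)} .
\]
\end{theorem}

The proofs in \cite{CD,DSY,Bui} have three stages. First, kernel estimates are derived by complex analysis, through the finite speed of propagation \cite{Sik} or through heat kernel bounds at complex times \cite{DOS}. Next comes the unweighted theorem, which rests on a weak $(1,1)$ estimate proved by a Calder\'on--Zygmund decomposition. Finally the weights are introduced by the good-$\lambda$ method of Auscher and Martell \cite{AM}. Sparse domination \cite{BFP,Ler16,LLO}, recently applied to functional calculi in \cite{Chen}, offers an alternative to the last stage. It uses a recursive selection of cubes, and takes off-diagonal and unweighted bounds as its input.

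Here the first stage is reduced to Jackson's approximation theorem, and the other two are replaced by a single summation by parts. We prove the following form of Theorem \ref{the:CD}.

\begin{theorem}\label{the:main}
Under the assumptions of Theorem \ref{the:CD},
\begin{equation}\label{eq:main}
\|g(\sqrt H)f\|_{L^q(w)}\le c(n,\sigma,p,\psi,w)\,K_0^{2}\,\mu\,q\,\|f\|_{L^q(w)} .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:K}
Put $K=\pi^{n/2}K_0$. By Schur's test $\|e^{-tH}\|_{L^2\to L^2}\le K$, and letting $t\to0$ we find $K\ge1$. Hence $K_0^2\le c(n,p)K_0^{1+2p^2}$, and Theorem \ref{the:main} contains Theorem \ref{the:CD}. Moreover $\|e^{-tH}f\|_{L^\infty}\le c(n)K_0t^{-n/4}\|f\|_{L^2}\to0$ as $t\to\infty$. Thus $\ker H=\{0\}$, and the value $g(0)$ plays no role.
\end{remark}

Theorem \ref{the:main} follows from an inequality in which no weight appears. Let $M$ be the uncentered maximal operator over cubes, $M_rf=(M|f|^r)^{1/r}$, and let $M^\D$ be the dyadic maximal operator. By a \emph{test function} we mean a bounded measurable function with compact support.

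\begin{theorem}\label{the:bil}
Assume (H). Let $1<r<2$, $a>n/r$ and $\nu=\nu_a(g)<\infty$. Then, for all test functions $f$ and $h\ge0$,
\begin{equation}\label{eq:bil}
\int|g(\sqrt H)f|\,h\le c(n,a,r,\psi)\,K_0^2\,\nu\int M_rf\cdot M^\D h .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:tools}
Besides the spectral theorem, we use three textbook results without proof.
\begin{enumerate}
\item \emph{Jackson's theorem} \cite[Chapter 7]{DL}. If $G\in C^a[0,1]$ and $m\ge1$, there is a polynomial $P$ of degree at most $m$ with $\sup_{[0,1]}|G-P|\le c(a)m^{-a}\|G\|_{C^a}$.
\item \emph{The maximal theorems of Hardy--Littlewood and Doob.} For $1<p<\infty$, $M$ is bounded on $L^p$. For any locally integrable $v>0$, the dyadic maximal operator $M_v^\D$ formed with the measure $v\,dx$ has norm at most $p'$ on $L^p(v)$.
\item \emph{Muckenhoupt's theorem} \cite[Chapter 7]{Duo}. If $w\in A_p$, $1<p<\infty$, then for some $1<p_0<p$ we have $w\in A_{p_0}$, and $M$ is bounded on $L^{p_0}(w)$.
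\end{enumerate}
No multiplier theorem is assumed. The weak $(1,1)$ estimate of \cite{CD} is neither used nor reproved.
\end{remark}

\begin{remark}\label{rem:credit}
Several of the ingredients have earlier sources. Writing the multiplier as a function of $e^{-H}$ goes back to Hebisch \cite{Heb}. The approximation of a multiplier by almost local functions of the operator appears in the work of Alexopoulos \cite{Ale}, and Remling \cite{Rem} uses Jackson's theorem to this end for discrete operators. The majorant \eqref{eq:N} below is a variant of the maximal truncations of Lerner \cite{Ler16} and of Bernicot, Frey and Petermichl \cite{BFP}, and the estimate we prove for it is akin to Leckband's bound for the lower oscillation of maximal singular integrals \cite{Lec}. Lemma \ref{lem:sum} is a form of Carleson's embedding, proved in the manner of Garsia \cite{Gar}. For Calder\'on--Zygmund operators, inequalities of the type \eqref{eq:bil} are due to Lerner \cite{Ler04}. The sufficiency of a H\"older condition on $g$ for weighted boundedness is known from \cite{DSY}. The contribution of this note is the short route obtained by combining these ideas.
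\end{remark}

Section \ref{sec:ker} contains the kernel estimates, and Section \ref{sec:fun} the proofs of Theorems \ref{the:bil} and \ref{the:main}. The factor $q$ in \eqref{eq:main} comes from a known bound for $M^\D$, whose short proof is recalled in the appendix.

\section{Kernel estimates by polynomial approximation}\label{sec:ker}

From now on (H) is in force, $K\ge1$ is as in Remark \ref{rem:K}, and $c$ denotes constants depending only on $n,a,r,\psi$. We call $F\in C^a[0,\infty)$ \emph{admissible} if it is constant on $[0,1/2]$ and vanishes on $[2,\infty)$. The examples we need are $\psi$ and $\phi S_\lambda g$.

\begin{lemma}\label{lem:off}
Let $F$ be admissible, $1\le r\le2$ and $t>0$. Let $f\in L^2\cap L^r$, and let $X$ be a measurable set at distance at least $\rho\ge0$ from $\{f\ne0\}$. Then
\[
\|F(t\sqrt H)f\|_{L^\infty(X)}\le cK\|F\|_{C^a}\,t^{-n/r}(1+\rho/t)^{-a}\|f\|_{L^r}.
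\]
\end{lemma}

\begin{proof}
The operator $t^2S_tHS_t^{-1}$ satisfies (H) with the same $K_0$, so we may take $t=1$. We also normalize $\|F\|_{C^a}=1$.

Let $A=e^{-H}$. From $\|Af\|_{L^2}^2=(e^{-2H}f,f)\le K\|f\|_{L^1}^2$ and duality, $A$ maps $L^2$ to $L^\infty$ with norm at most $K^{1/2}$. As $A$ is a contraction on $L^2$, H\"older's inequality gives the same bound from $L^2$ to $L^{r'}$, and duality gives it from $L^r$ to $L^2$. Hence, for every continuous function $E$ on $[0,1]$,
\begin{equation}\label{eq:sandwich}
\|A\,E(A)\,Af\|_{L^\infty}\le K\sup|E|\cdot\|f\|_{L^r}.
\end{equation}
Now $F(\sqrt H)=A\,G(A)\,A$, where $G(u)=u^{-2}F(\sqrt{-\log u})$ and $G(0)=0$. The function $G$ vanishes on $[0,e^{-4}]$ and equals $F(0)u^{-2}$ on $[e^{-1/4},1]$, while $\sqrt{-\log u}$ is smooth on $(0,1)$. Therefore $\|G\|_{C^a[0,1]}\le c$. If $\rho<4$, the lemma follows from \eqref{eq:sandwich} with $E=G$.

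If $\rho\ge4$, let $m=\lfloor\rho/4\rfloor$. Jackson's theorem gives $P(u)=\sum_{k=0}^mb_ku^k$ with $|G-P|\le c\rho^{-a}$, and hence $|P|\le c$, on $[0,1]$. We split
\[
F(\sqrt H)=A\,(G-P)(A)\,A+\sum_{k=0}^mb_ke^{-(k+2)H}.
\]
The first term obeys the required bound by \eqref{eq:sandwich}. For the second, a crude estimate of the coefficients is enough. Lagrange's formula
$P(u)=\sum_{i=0}^mP(i/m)\prod_{j\ne i}\frac{mu-j}{i-j}$ gives
\[
\sum_{k=0}^m|b_k|\le c\sum_{i=0}^m\frac{(2m)^m}{i!\,(m-i)!}=c\,\frac{(4m)^m}{m!}\le c\,(4e)^m\le c\,e^{3m}.
\]
Since $k+2\le3m$, for $|x-y|\ge\rho\ge4m$ the kernel of the second term is at most
\[
cK\exp\Big(3m-\frac{|x-y|^2}{3m}\Big)\le cK\exp\Big(\frac34|x-y|-\frac43|x-y|\Big)\le cKe^{-\rho/4}e^{-|x-y|/4}.
\]
By H\"older's inequality, this term contributes at most $cKe^{-\rho/4}\|f\|_{L^r}$ on $X$.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $F$ be admissible, $1\le r\le2$ and $a>n/r$. For every $f\in L^2$, every cube $Q$ of side $\ell$, and $0<t\le\ell$,
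\begin{align}
\|F(t\sqrt H)(f\one{\R^n\setminus3Q})\|_{L^\infty(Q)}&\le cK\|F\|_{C^a}\,(t/\ell)^{a-n/r}\inf_QM_rf,\label{eq:far}\\
\|F(\ell\sqrt H)f\|_{L^\infty(Q)}&\le cK\|F\|_{C^a}\inf_QM_rf.\label{eq:all}
\end{align}
\end{lemma}

\begin{proof}
For $i\ge0$ we have $\|f\one{3^{i+1}Q}\|_{L^r}\le(3^{i+1}\ell)^{n/r}\inf_QM_rf$. For $i\ge1$, the set $3^{i+1}Q\setminus3^iQ$ is at distance at least $3^{i-1}\ell$ from $Q$. By Lemma \ref{lem:off}, the part of $f$ on this set contributes at most $cK\|F\|_{C^a}(3^i\ell/t)^{n/r-a}\inf_QM_rf$. Summing over $i\ge1$ gives \eqref{eq:far}. To get \eqref{eq:all}, take $t=\ell$ and add the contribution of $f\one{3Q}$, using Lemma \ref{lem:off} with $\rho=0$.
\end{proof}

\section{Functions of the operator: Theorems \ref{the:main} and \ref{the:bil}}\label{sec:fun}

\subsection{A dyadic summation lemma}
Let $\D_k$ be the family of dyadic cubes of side $2^k$, and $Q_k(x)$ the cube of $\D_k$ containing $x$. Below, $J$ is a positive integer.

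\begin{lemma}\label{lem:sum}
Let $N_{-J}\ge N_{-J+1}\ge\dots\ge N_J=0$ be bounded functions, with $N_k$ constant on each cube of $\D_k$. Suppose that $\Phi\ge0$ satisfies
\begin{equation}\label{eq:osc}
\int_Q(N_{-J}-N_{k+1})\le\int_Q\Phi\qquad\text{for all }Q\in\D_k,\ -J\le k<J .
\end{equation}
Then $\int N_{-J}\,h\le\int\Phi\,M^\D h$ for every test function $h\ge0$.
\end{lemma}

\begin{proof}
Let $h_k(x)=\max_{k\le j<J}\bra h_{Q_j(x)}$ and $h_J=0$. Both $N_k-N_{k+1}$ and $h_k-h_{k+1}$ are nonnegative and constant on each $Q\in\D_k$, and $\bra h_Q\le h_k$ on $Q$. Summing by parts over $-J\le k<J$, we obtain
\begin{align*}
\int N_{-J}\,h&=\sum_k\int(N_k-N_{k+1})\,h\le\sum_k\int(N_k-N_{k+1})\,h_k\\
&=\sum_k\int(N_{-J}-N_{k+1})(h_k-h_{k+1})\le\sum_k\int\Phi\,(h_k-h_{k+1})=\int\Phi\,h_{-J}.
\end{align*}
It remains to note that $h_{-J}\le M^\D h$.
\end{proof}

\subsection{Proof of Theorem \ref{the:bil}}
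Write $T=g(\sqrt H)$. We first prove a conditional estimate, in which $r=2$ is allowed.

\begin{lemma}\label{lem:cond}
Let $1<r\le2$, $a>n/r$ and $\nu=\nu_a(g)<\infty$. Suppose that $\|Tf\|_{L^r}\le B\|f\|_{L^r}$ for all test functions $f$. Then, for all test functions $f$ and $h\ge0$,
\begin{equation}\label{eq:cond}
\int|Tf|\,h\le cK(\nu+B)\int M_rf\cdot M^\D h .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_j=\psi(2^j\sqrt H)$, and note that
\begin{equation}\label{eq:piece}
(\Psi_i-\Psi_{i+1})T=F_i(2^i\sqrt H),\qquad F_i=\phi S_{2^{-i}}g,\qquad\|F_i\|_{C^a}\le\nu .
\end{equation}
Fix $J$. For $|j|,|k|\le J$ define
\begin{equation}\label{eq:N}
u_j=(\Psi_j-\Psi_J)Tf,\qquad N_k(x)=\max_{k\le j\le J}\|u_j\|_{L^\infty(Q_j(x))}.
\end{equation}
The functions $N_k$ are bounded, by \eqref{eq:piece} and Lemma \ref{lem:off}. They decrease with $k$ to $N_J=0$, and $N_k$ is constant on the cubes of $\D_k$. Also $|u_{-J}|\le N_{-J}$ a.e.

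We check \eqref{eq:osc}. Let $Q\in\D_k$, $-J\le k<J$, and $x\in Q$. For $j\le k$ we have $Q_j(x)\subseteq Q\subseteq Q_{k+1}(x)$, so $|u_{k+1}|\le N_{k+1}(x)$ a.e.\ on $Q_j(x)$. Since $u_j-u_{k+1}=(\Psi_j-\Psi_{k+1})Tf$, the triangle inequality gives
\begin{equation}\label{eq:key}
N_{-J}(x)-N_{k+1}(x)\le\max_{-J\le j\le k}\|(\Psi_j-\Psi_{k+1})Tf\|_{L^\infty(Q_j(x))}.
\end{equation}
Split $f=f_1+f_2$ with $f_1=f\one{3Q}$. For $f_2$ we use \eqref{eq:piece} and \eqref{eq:far}:
\[
\|(\Psi_j-\Psi_{k+1})Tf_2\|_{L^\infty(Q)}\le cK\nu\sum_{i=j}^k2^{(i-k)(a-n/r)}\inf_QM_rf\le cK\nu\inf_QM_rf .
\]
For $f_1$ we apply \eqref{eq:all} to the function $Tf_1$ on the cubes $Q_j(x)$ and $Q_{k+1}(x)$. Here we take $F=\psi$, which is smooth, and use the exponents $(1,n+\frac12)$ in place of $(r,a)$. This gives
\[
\|(\Psi_j-\Psi_{k+1})Tf_1\|_{L^\infty(Q_j(x))}\le cK\,M(Tf_1)(x).
\]
By H\"older's inequality, the maximal theorem and the hypothesis on $T$,
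\[
\int_QM(Tf_1)\le c\,|Q|^{1/r'}B\|f_1\|_{L^r}\le cB\,|Q|\inf_QM_rf .
\]
Integrating \eqref{eq:key} over $Q$, we obtain \eqref{eq:osc} with $\Phi=cK(\nu+B)M_rf$.

Lemma \ref{lem:sum} now yields \eqref{eq:cond} with $u_{-J}=(\Psi_{-J}-\Psi_J)Tf$ in place of $Tf$, and with a constant independent of $J$. Since $\ker H=\{0\}$, the spectral theorem shows that $u_{-J}\to Tf$ in $L^2$ as $J\to\infty$, and \eqref{eq:cond} follows.
\end{proof}

The theorem is obtained by using this lemma twice. Let $1<r<2$ and $a>n/r$, so that also $a>n/2$. The adjoint $T^*=\overline g(\sqrt H)$ has norm at most $\nu$ on $L^2$ by \eqref{eq:norms}, and $\nu_a(\overline g)=\nu$. Lemma \ref{lem:cond}, applied to $T^*$ with exponent $2$, gives for all test functions $f,h$
\[
|(Tf,h)|\le\int|T^*h|\,|f|\le cK\nu\int M_2h\cdot M^\D f\le cK\nu\,\|h\|_{L^{r'}}\|f\|_{L^r},
\]
because $r'>2$ and $r>1$. Thus $T$ satisfies the hypothesis of the lemma with exponent $r$ and $B=cK\nu$. Since $K\ge1$, \eqref{eq:cond} becomes \eqref{eq:bil}. \qed

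\subsection{Proof of Theorem \ref{the:main}}
We need the dyadic case of Buckley's bound \cite{Buc}, with its dependence on the exponent.

\begin{lemma}\label{lem:buck}
If $1<q<\infty$, $w\in A_q$ and $v=w^{1-q'}$, then
\[
\|M^\D h\|_{L^{q'}(v)}\le e\,q\,\|w\|_{A_q}\|h\|_{L^{q'}(v)} .
\]
\end{lemma}

Let $r_0=\max\{1,n/\sigma\}<2$. Choose $1<p_0<p$ such that $M$ is bounded on $L^{p_0}(w)$, with norm $C_w\ge1$. Then fix $r$ and a noninteger $a$ with
\[
r_0<r<\min\{2,\ r_0p/p_0\},\qquad n/r<a\le\sigma .
\]
These choices depend only on $n,\sigma,p,w$, and not on $q$. If $q>pr_0$, then $r<q/p_0$, so
\[
\|M_rf\|_{L^q(w)}\le\|M_{q/p_0}f\|_{L^q(w)}\le C_w^{p_0/q}\|f\|_{L^q(w)}\le C_w\|f\|_{L^q(w)} .
\]
Moreover $\|w\|_{A_q}\le\|w\|_{A_p}$, since $q>p$. Let $f$ and $h\ge0$ be test functions, and $v=w^{1-q'}$. By \eqref{eq:bil}, \eqref{eq:norms}, H\"older's inequality and Lemma \ref{lem:buck},
\begin{align*}
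\int|g(\sqrt H)f|\,h&\le cK_0^2\mu\,\|M_rf\|_{L^q(w)}\|M^\D h\|_{L^{q'}(v)}\\
&\le c\,C_w\|w\|_{A_p}\,K_0^2\,\mu\,q\,\|f\|_{L^q(w)}\|h\|_{L^{q'}(v)} .
\end{align*}
Taking the supremum over $\|h\|_{L^{q'}(v)}\le1$ gives \eqref{eq:main} for test functions $f$, which are dense in $L^q(w)$. \qed

\appendix
\section{Proof of Lemma \ref{lem:buck}}

The argument is Lerner's \cite{Ler08}. Let $h\ge0$ and $\eta=M_w^\D(h/w)$. For a dyadic cube $Q$, the $A_q$ condition and the identity $(q'-1)(q-1)=1$ give
\[
\bra h_Q\le\bra w_Q\inf_Q\eta\le\|w\|_{A_q}\Big(\frac{|Q|}{v(Q)}\Big)^{q-1}\inf_Q\eta
\le\|w\|_{A_q}\Big(\frac1{v(Q)}\int_Q\eta^{q'-1}dx\Big)^{q-1}.
\]
Hence $M^\D h\le\|w\|_{A_q}\big[M_v^\D(\eta^{q'-1}/v)\big]^{q-1}$. We apply Doob's inequality in $L^q(v)$ and then in $L^{q'}(w)$, noting that $v^{1-q}=w$:
\[
\|M^\D h\|_{L^{q'}(v)}\le\|w\|_{A_q}(q')^{q-1}\|\eta\|_{L^{q'}(w)}\le\|w\|_{A_q}(q')^{q-1}\,q\,\|h/w\|_{L^{q'}(w)} .
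\]
Finally, $(q')^{q-1}\le e$ and $\|h/w\|_{L^{q'}(w)}=\|h\|_{L^{q'}(v)}$. \qed

\end{document}
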